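\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Nz}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\tone}{\boldsymbol t_1}
\newcommand{\tthree}{\boldsymbol t_3}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}

\begin{document}

\title[Wetting and dewetting without a reference lattice]{Solid-State Wetting and Dewetting\\ without a Reference Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

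\begin{abstract}
We study Heitmann--Radin sticky discs moving freely in the half-plane above a rigid periodic substrate. Piovano and Vel\v{c}i\'c derived the Winterbottom problem from this model assuming that the discs occupy a prescribed triangular lattice. We remove that assumption, for every substrate spacing and all interaction strengths. The wetting threshold is determined exactly and takes three values. In the whole dewetting regime, minimizers converge, up to subsequences and translations, to a single crystal of Winterbottom shape. Its orientation is selected by an effective adhesivity, and at that orientation the energies $\Gamma$-converge. For weak substrate interactions an arithmetic criterion decides whether the drop adheres, and shows that the substrate can force the crystal to tilt. If the film spacing is a multiple of the substrate spacing, every minimizer is a subset of a triangular lattice.
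\end{abstract}

\maketitle

\section{Introduction}

According to Winterbottom \cite{W}, a planar crystalline drop $D$ of given area on a flat substrate $S$ minimizes the surface energy
\begin{equation}\label{intro}
\int_{\partial^*D\setminus\partial S}\Gamma(\nu_D)\,d\cH^1+\sigma\,\cH^1(\partial^*D\cap\partial S),
\end{equation}
where $\Gamma$ is the anisotropic surface tension and $\sigma$ the adhesivity. The solution is the Wulff shape of $\Gamma$ truncated at height $-\sigma$; see \cite{KS} for a proof. If the substrate is too attractive, no drop forms and the material spreads in a wetting layer.

Piovano and Vel\v{c}i\'c \cite{PV1} derived \eqref{intro} from an atomistic model, extending the derivation of the Wulff shape in \cite{AFS}. Film atoms interact with each other and with a row of substrate atoms of spacing $e_S$ through sticky-disc potentials of depths $c_F$ and $c_S$. The film atoms are \emph{assumed} to lie on a fixed unit triangular lattice with horizontal rows. For $e_S=q/p$ in lowest terms, the wetting threshold of that model is $c_S=4c_F$ if $q=1$ and $c_S=6c_F$ otherwise. Below the threshold, minimizers converge to the Winterbottom shape with $\sigma=2c_F-c_S/q$. In \cite{PV2} the same authors allow translates of the lattice, still fixed in advance, and find $\sigma=2c_F-2c_S/q$ for some of them. In both papers the substrate is negligible if $e_S$ is irrational.

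Without a substrate the lattice assumption is harmless, by the crystallization theorem of Heitmann and Radin \cite{HR}, which builds on \cite{Har} (see also \cite{DF}). Free configurations of low energy are polycrystals, whose surface energy is studied in \cite{DNP,FKS} and, for more general interactions, in \cite{KZ}. With a substrate, crystallization was proved by Friedrich, Kreutz, and Stefanelli \cite{FKSt} for a different model, in which three-body terms enforce right angles and film and substrate favor the same square lattice. A one-dimensional model with mismatch is treated in \cite{FS}. We know of no previous result for the model of \cite{PV1} without the lattice assumption.

Here the film atoms are free. They can settle in the hollows of the substrate, form buffer layers along its corrugation, or build grains of different orientations. We prove the following, for every $e_S>0$.

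First, the wetting threshold is $c_S=2c_F$ if $1/e_S\in\Nz$, it is $c_S=\frac83c_F$ for an explicit sequence of spacings, and it is $c_S=3c_F$ in all other cases (Theorem \ref{thm:wetting}). The proof rests on a new inequality for disc packings: the atoms touching the substrate, taken alone, miss no more bonds than the whole configuration.

Second, in the whole dewetting regime, minimizers and almost minimizers converge to a single crystal of Winterbottom shape (Theorems \ref{thm:gamma} and \ref{thm:min}). The adhesivity is given by a cell formula and depends on the orientation of the crystal. The main difficulty is to exclude polycrystals, in which one grain might adhere well while another has a cheap free surface. We show that a grain boundary costs at least the larger of the two surface tensions; compare the bound by their mean in \cite{FKS}. This is enough for a sharp Winterbottom inequality for polycrystals (Proposition \ref{prop:poly}). Its proof combines the Knothe--Gromov approach to the isoperimetric inequality (see \cite{Kn,FMP}) with the paired calibrations of Lawlor and Morgan \cite{LM}.

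Third, if $c_S\le c_F$, and in a larger range for most spacings, the drop is a full hexagon exactly when $e_S^2$ is not of the form $u^2+uv+v^2$ with $u,v$ rational (Theorem \ref{thm:adhesion}). For instance, for $e_S=\sqrt3$ the drop adheres and its rows are not parallel to the substrate. Thus a horizontal reference lattice can give the wrong macroscopic shape.

Fourth, if $1/e_S\in\Nz$, all minimizers are subsets of a triangular lattice, for every number of atoms (Theorem \ref{thm:cryst}). The proof is a two-parameter version of the induction in \cite{Har,HR}.

Two questions remain open, both for strong substrate interactions. We do not prove the arithmetic criterion up to the wetting threshold, and in the upper half of the dewetting range we construct recovery sequences only for optimal orientations. Neither restriction affects Theorems \ref{thm:wetting}, \ref{thm:min}, and \ref{thm:cryst}.

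\subsection{Paper organization}
Section \ref{sec:setting} contains the model and the statements. The wetting regime is treated in Section \ref{sec:wetting}. Compactness and the lower and upper bounds are proved in Sections \ref{sec:compact}--\ref{sec:upper}. The theorems on the dewetting regime follow in Section \ref{sec:main}, and crystallization in Section \ref{sec:cryst}.

\section{Mathematical setting and main results}\label{sec:setting}

\subsection{Setting with free configurations}
Let $S:=\{x_2<0\}$, $H:=\{x_2>0\}$, $\tone:=(1,0)$, and $\tthree:=(0,1)$. The substrate atoms are the points $ke_S\tone$, $k\in\Zz$. The bond lengths are $e_{FF}=1$ and $e_{FS}\ge e_S$; the model of \cite{PV1} has $e_{FS}=e_S$. For $\alpha=F,S$ and $c_\alpha>0$, let $v_{F\alpha}(r)$ equal $+\infty$ for $r<e_{F\alpha}$, $-c_\alpha$ for $r=e_{F\alpha}$, and $0$ for $r>e_{F\alpha}$. The energy of a set $X\subset H$ of $n$ film atoms is
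\[
V_n(X):=\sum_{x,y\in X,\ x\ne y}v_{FF}(|x-y|)+\sum_{x\in X}\sum_{k\in\Zz}v_{FS}(|x-ke_S\tone|),
\]
the first sum being over ordered pairs. Put
\[
g(t):=\big(e_{FS}^2-\operatorname{dist}(t,e_S\Zz)^2\big)^{1/2}.
\]
A \emph{configuration} is a subset of $\{x_2\ge g(x_1)\}$ whose points are at mutual distance at least $1$. The family $\mathcal C_n$ of configurations with $n$ atoms is the set where $V_n$ is finite. Since $V_n$ takes finitely many values, it has minimizers.

Two atoms at distance $1$ are \emph{neighbors} and form a \emph{bond}. Degrees and connectedness refer to the resulting plane graph. The graph $\Sigma$ of $g$ is the \emph{contact curve}, the atoms on it are \emph{contact atoms}, and its lowest points are the \emph{hollow sites}. The number $s(x)$ of substrate bonds of an atom $x$ is $2$ at hollow sites, $1$ elsewhere on $\Sigma$, and $0$ off $\Sigma$. As $|g'|<1/\sqrt3$ almost everywhere,
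\begin{equation}\label{cone}
x_2-y_2>-|x_1-y_1|/\sqrt3\qquad\text{if } y\in\Sigma,\ x\ne y,\ x_2\ge g(x_1).
\end{equation}

A \emph{chain} is a finite sequence of points of $\Sigma$ with increasing abscissae and consecutive distances $1$. Three points of $\Sigma$ form an angle larger than $2\pi/3$ at the middle one, so the connected finite configurations in $\Sigma$ are exactly the chains. Let $\kappa\in\Nz\cup\{\infty\}$ be the least number of bonds in a chain joining two distinct hollow sites. Then $\kappa=1$ if and only if $1/e_S\in\Nz$. Otherwise the middle atom of such a chain with two bonds must be a highest point of $\Sigma$, and so $\kappa=2$ if and only if
\begin{equation}\label{resonance}
\big(j+\tfrac12\big)^2e_S^2+\Big(e_{FS}-\sqrt{e_{FS}^2-e_S^2/4}\Big)^2=1\quad\text{for some integer } j\ge0 .
\end{equation}
For $e_{FS}=e_S$ this reads $e_S^{-2}=j^2+j+2-\sqrt3$. With the convention $\kappa/(\kappa+1)=1$ for $\kappa=\infty$, we set
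\[
\gamma:=\frac{c_S}{2c_F},\qquad
\gamma_c:=\min\Big\{\frac{2\kappa}{\kappa+1},\frac32\Big\}=
\begin{cases}
1&\text{if } 1/e_S\in\Nz,\\
4/3&\text{if $1/e_S\notin\Nz$ and \eqref{resonance} holds},\\
3/2&\text{otherwise.}
\end{cases}
\]

\subsection{Local energies}
All surface energies are measured in units of $2c_F$. For a finite configuration $X$ with $b(X)$ bonds let
\[
\cP(X):=3\#X-b(X),\qquad s(X):=\sum_{x\in X}s(x),\qquad F(X):=\cP(X)-\gamma s(X).
\]
Then $V_n+6c_Fn=2c_FF$ on $\mathcal C_n$, and $F(X)$ is the sum of the \emph{local energies}
\[
E_X(x):=\tfrac12(6-\deg x)-\gamma s(x),\qquad x\in X.
\]
These are bounded, and nonnegative off $\Sigma$. The letter $C$ denotes constants that may change from line to line.

\subsection{Setting with Radon measures}
A \emph{lattice} is a triangular lattice of spacing $1$ in any position. Its density is $\rho:=2/\sqrt3$, and its \emph{orientation} $\theta\in\Rz/\frac\pi3\Zz$ is the angle between its bonds and $\tone$. To a sequence of finite sets $X_n$ we associate the measures $\mu_{X_n}:=\frac1n\sum_{x\in X_n}\delta_{x/\sqrt n}$. Let $D\subset H$ be a set of finite perimeter with $|D|=1/\rho$, and let $\#X_n=n$. We write
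\[
X_n\to(D,\theta)
\]
if $\mu_{X_n}\wto\rho\chi_D$ and there are lattices $\cL_n$, with orientations tending to $\theta$, such that $\#(X_n\setminus\cL_n)=o(n)$. This is convergence to a single crystal.

\subsection{Continuum setting}
Let $v_1,v_2,v_3$ be unit vectors along the three bond directions of a lattice of orientation $\theta$, and put
\[
\Gamma_\theta(\nu):=\frac1{\sqrt3}\sum_{j=1}^3|\nu\cdot v_j|,\qquad \tau(\theta):=\Gamma_\theta(\tthree)\in[1,2/\sqrt3].
\]
The norm $\Gamma_\theta$ is the support function of the regular hexagon $W_\theta$ with vertices $\pm\frac2{\sqrt3}v_j$, which has inradius $1$ and area $2\sqrt3$. The surface tension of \cite{PV1} is $2c_F\Gamma_0$.

A \emph{film} with lattice $\cL$ and height $h\ge e_{FS}$ is a configuration $Z$ that coincides with $\cL$ in $\{x_2>h\}$. Nothing is required below that height. For a bounded interval $I$ let $F(Z,I):=\sum_{x\in Z,\,x_1\in I}E_Z(x)$; only finitely many terms are nonzero. The \emph{adhesivity} is
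\begin{equation}\label{cell}
\sigma(\theta):=\inf\Big\{\liminf_{k\to\infty}\frac{F(Z_k,I_k)}{|I_k|}\Big\},
\end{equation}
where the infimum is over all sequences of intervals $I_k$ and films $Z_k$ with heights $o(|I_k|)$ and orientations tending to $\theta$. By diagonal arguments the infimum is attained and $\sigma$ is lower semicontinuous. We define
\begin{gather*}
\cE_\theta(D):=\int_{\partial^*D\cap H}\Gamma_\theta(\nu_D)\,d\cH^1+\sigma(\theta)\,\cH^1(\partial^*D\cap\partial S),\\
W_\theta^+:=W_\theta\cap\{x_2\ge-\sigma(\theta)\},\qquad A(\theta):=|W^+_\theta|,\qquad A_*:=\min_\theta A(\theta).
\end{gather*}
An orientation $\theta$ is \emph{optimal} if $A(\theta)=A_*$. For $\gamma<\gamma_c$, Lemma \ref{lem:sigma} gives $-\tau<\sigma\le\tau$, and hence $A_*>0$. The \emph{Winterbottom shape} $D_\theta$ is then the dilate of $W_\theta^++\sigma(\theta)\tthree$ of area $1/\rho$. By the divergence theorem, $\cE_\theta(D_\theta)=2\sqrt{A(\theta)/\rho}$. We put $\cE_*:=2\sqrt{A_*/\rho}$.

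\subsection{Main results}
The first theorem separates the wetting regime $\gamma\ge\gamma_c$ from the dewetting regime $\gamma<\gamma_c$.

\begin{theorem}[Wetting regime]\label{thm:wetting}
If $\gamma\ge\gamma_c$, then for every $n$ all minimizers of $V_n$ are contained in $\Sigma$. If $\gamma<\gamma_c$, then minimizers of $V_n$ have at most $C\sqrt n$ atoms on $\Sigma$.
\end{theorem}

The next two theorems give the discrete-to-continuum passage. As in \cite{DNP}, the $\Gamma$-limit is taken along sequences converging to a single crystal. That minimizers are of this kind is part of the conclusion of Theorem \ref{thm:min}.

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Let $\gamma<\gamma_c$, and let $D\subset H$ have finite perimeter and area $1/\rho$.
\begin{itemize}
\item[1.] If $X_n\in\mathcal C_n$ and $X_n\to(D,\theta)$, then $\liminf_n n^{-1/2}F(X_n)\ge\cE_\theta(D)$.
\item[2.] If $\theta$ is optimal, there are $X_n\in\mathcal C_n$ with $X_n\to(D,\theta)$ and $n^{-1/2}F(X_n)\to\cE_\theta(D)$. If $\gamma\le\gamma_c/2$, this holds for every $\theta$.
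\end{itemize}
\end{theorem}

\begin{theorem}[Convergence of minimizers]\label{thm:min}
Let $\gamma<\gamma_c$. Then
\[
\min V_n=-6c_Fn+2c_F\cE_*\sqrt n+o(\sqrt n).
\]
If $X_n\in\mathcal C_n$ and $V_n(X_n)\le\min V_n+o(\sqrt n)$, the following statements hold.
\begin{itemize}
\item[1.] The largest connected component of $X_n$ has $n-o(n)$ atoms.
\item[2.] Every subsequence has a further subsequence along which $X_n-a_n\to(D_\theta,\theta)$ for an optimal orientation $\theta$ and some $a_n\in\Rz^2$.
\item[3.] If the $X_n$ are minimizers, one can take $a_n\in e_S\Zz\,\tone$.
\end{itemize}
\end{theorem}

Call $\theta$ \emph{commensurate} if lattices of orientation $\theta$ have a period $me_S\tone$ with $m\in\Nz$. Such an orientation exists if and only if
\begin{equation}\label{norm}
e_S^2=u^2+uv+v^2\quad\text{for some }u,v\in\mathbb Q.
\end{equation}

\begin{theorem}[Adhesivity]\label{thm:adhesion}
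Let $\gamma\le\kappa/(\kappa+1)$, which holds in particular if $c_S\le c_F$.
\begin{itemize}
\item[1.] We have $\sigma(\theta)<\tau(\theta)$ if and only if $\theta$ is commensurate. Hence, if \eqref{norm} fails, the limit drops are full hexagons. If \eqref{norm} holds, they are truncated and have commensurate orientation; if moreover $e_S$ is irrational, this orientation is not $0$.
\item[2.] If $c_S\le c_F$ and $e_S=q/p$ in lowest terms, then $2c_F\sigma(0)=2c_F-2c_S/q$.
\end{itemize}
\end{theorem}

\begin{theorem}[Crystallization]\label{thm:cryst}
Let $1/e_S\in\Nz$. For all $c_F,c_S>0$ and all $n$, every minimizer of $V_n$ is a connected subset of a lattice of orientation $0$ through a hollow site. With $N$ the explicit function \eqref{N},
\[
\min_{\mathcal C_n}F=\min\big\{P+3-2\gamma(L+1):\ P,L\in\Zz,\ 0\le2L\le P,\ L<n\le N(P,L)\big\}.
\]
If $c_S<2c_F$, then the orientation $0$ is optimal and $2c_F\sigma(0)=2c_F-2c_S$.
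\end{theorem}

\section{Wetting regime}\label{sec:wetting}

Let $X$ be a finite connected configuration. Denote by $\ell_f$ the length of the boundary walk of a bounded face $f$, and by $\ell_\infty$ that of the outer face. As in \cite{DF}, Euler's formula gives
\begin{equation}\label{euler}
\cP(X)=3+\ell_\infty+\sum_f(\ell_f-3).
\end{equation}
Suppose that $X$ has contact atoms $y_0,\dots,y_L$, listed from left to right. No bond crosses the vertical ray below $y_i$. Indeed, by \eqref{cone} it would subtend an angle larger than $2\pi/3$ at $y_i$, while a bond subtends at most $\pi/3$ at any other atom. These rays cut the outer face into $L$ lower regions and one \emph{upper region}. Accordingly the outer walk, traversed counterclockwise, splits into \emph{lower walks} $\Lambda_i$ from $y_{i-1}$ to $y_i$, $i=1,\dots,L$, and an \emph{upper walk} $U$ from $y_L$ to $y_0$.

\begin{lemma}\label{lem:layer}
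Let $X$ be a finite configuration and $Y:=X\cap\Sigma$. Then $\cP(X)\ge\cP(Y)$, with equality only if $X=Y$.
\end{lemma}

\begin{proof}
Both sides are additive over the components of $X$, and nonempty configurations have $\cP\ge3$. So we may assume that $X$ is connected and $Y\neq\emptyset$.

\textbf{Step 1.} We round bonds to the directions of a horizontal lattice, as in a Burgers circuit. For a unit vector $v$ with horizontal component $t$, let $\phi(v):=\operatorname{sgn}t$ if $|t|>\sqrt3/2$, and $\phi(v):=\frac12\operatorname{sgn}t$ otherwise. Then $\phi$ is odd and $|\phi(v)-t|<\frac12$.

The sum of $\phi$ along a closed walk of $\ell\ge3$ unit steps is at most $\ell-3$ in absolute value. For $\ell=3$ the walk is an equilateral triangle and the sum vanishes by inspection. For $\ell=4$ the steps cancel in pairs. For $\ell\ge5$ the sum lies in $\frac12\Zz$ and has absolute value less than $\ell/2$, hence at most $(\ell-1)/2\le\ell-3$.

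Define the \emph{weight} $w$ of a walk as the sum of $1+\phi\ge0$ over its steps. The sum of $\phi$ along the outer walk equals the total of its sums around the bounded faces. Therefore \eqref{euler} yields
\begin{equation}\label{weights}
\cP(X)\ge3+w(U)+\sum_{i=1}^Lw(\Lambda_i).
\end{equation}

\textbf{Step 2.} A walk with $d\ge1$ steps and horizontal displacement $\Delta$ has $w\in\frac12\Zz$ and $w>d/2+\Delta$. For $\Lambda_i$ we have $\Delta>\sqrt3/2$ by \eqref{cone}, so $w(\Lambda_i)\ge2$. If $y_{i-1}$ and $y_i$ are not bonded, then $d\ge2$, and we claim that $w(\Lambda_i)\ge3$.

For $d\ge4$ this follows from the same bound. For $d=2$, both steps make an angle less than $\pi/3$ with $y_i-y_{i-1}$, so both point to the right and $w\ge3$. Let $d=3$. If two steps point to the right, again $w\ge3$. Otherwise one step has $t>\sqrt3/2$ and the other two have $t>\sqrt3/2-1$, so $w\ge2+\frac12+\frac12$.

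Thus \eqref{weights} gives $\cP(X)\ge3+3L-b(Y)=\cP(Y)$.

\textbf{Step 3.} Assume equality. Then $w(\Lambda_i)\le3$ for all $i$, and $w(U)=0$, so every step of $U$ has $t<-\sqrt3/2$. We use induction on $L$. If $L=0$, then $U$ is closed, hence empty, and $X=\{y_0\}$.

If $L\ge1$, the last step of $U$ comes from a neighbor $z$ of $y_0$, and $z-y_0$ has polar angle $\beta\in(-\pi/6,\pi/6)$. By \eqref{cone} the bonds at $y_0$ have polar angles in $(-\pi/6,7\pi/6)$, and $\beta$ is the largest of them. As they differ by at least $\pi/3$, the atom $z$ is the only neighbor of $y_0$. If $z\in Y$, deleting $y_0$ preserves equality and we conclude by induction.

Suppose that $z\notin Y$. The triangle with vertices $y_0$ and $y_0+\cos\beta\,(1,\pm1/\sqrt3)$ lies, apart from $y_0$, in the open unit disc about $z$, because $|\sin\beta|+\cos\beta/\sqrt3<1$. It cannot contain $y_1$, so by \eqref{cone} the atom $y_1$ is strictly to the right of $z$. The first step of $\Lambda_1$ leads to $z$ and has weight $2$. The remainder has positive horizontal displacement, and hence weight larger than $1$. This contradicts $w(\Lambda_1)\le3$.
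\end{proof}

\begin{corollary}
Every finite configuration $X$ satisfies $\gamma_cs(X)\le\cP(X)$, and consequently
\begin{equation}\label{coercive}
F(X)\ge(1-\gamma/\gamma_c)\,\cP(X).
\end{equation}
\end{corollary}

\begin{proof}
A chain with $m$ atoms contains at most $1+(m-1)/\kappa$ hollow sites. Hence it has
\begin{equation}\label{chain}
\cP=2(m-1)+3,\qquad s\le(1+1/\kappa)(m-1)+2,
\end{equation}
and so $\gamma_cs\le\cP$. Sum over the chains of $X\cap\Sigma$ and apply Lemma \ref{lem:layer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wetting}]
A round lattice cluster shows that $\min_{\mathcal C_n}F\le C\sqrt n$. For $\gamma<\gamma_c$ the assertion thus follows from the corollary.

Let $\gamma\ge\gamma_c$, and let $X\in\mathcal C_n$ with $Y:=X\cap\Sigma\ne X$. By Lemma \ref{lem:layer}, $F(X)\ge F(Y)+1$. If $\gamma\ge3/2$, we add isolated atoms in hollow sites to $Y$ until there are $n$ atoms. Each contributes $3-2\gamma\le0$, so $X$ is not a minimizer.

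If $\gamma<3/2$, then $\kappa\le2$ and $c:=2-\gamma(1+1/\kappa)\le0$. By \eqref{chain}, a chain with $m$ atoms has $F\ge cm+1-\gamma(1-1/\kappa)>cm$. Hence $F(X)>cn+1$; for $Y=\emptyset$ this holds because $F(X)\ge3$. The chain with $n$ atoms starting from a hollow site has $\lceil n/\kappa\rceil$ atoms in hollow sites, and therefore $F\le cn+1$. Again $X$ is not a minimizer.
\end{proof}

\section{Compactness}\label{sec:compact}

In Sections \ref{sec:compact}--\ref{sec:main} we assume $\gamma<\gamma_c$. We use the following elementary fact, which is also exploited in \cite{FKS}:
\begin{equation}\label{onebond}
\text{a point outside a lattice $\cL$ is at distance $1$ from at most one point of $\cL$.}
\end{equation}
It is checked on pairs of lattice points at distance $1$, $\sqrt3$, and $2$.

The \emph{grain} $K(X,\cL)$ of a configuration $X$ is the set of atoms of $X\cap\cL$ with at least three neighbors in $X\cap\cL$. Grains of distinct lattices are disjoint. Indeed, two lattices sharing a bond coincide, and six neighbors of an atom form a regular hexagon. A \emph{broken bond} of a set $K\subset\cL$ is a pair $(x,v)$, with $v$ a unit lattice vector, such that $x\in K$ and $x+v\notin K$. A finite set $K\subset\cL$ has $2\cP(K)$ broken bonds. Equivalently, $\cP(K)$ is the number of maximal segments of $K$ in the three lattice directions.

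\begin{lemma}\label{lem:grain}
Each broken bond $(x,v)$ of $K:=K(X,\cL)$ can be assigned to an atom of $X$ within distance $2$ of $x$, in such a way that every atom $y$ receives at most $6-\deg y$ broken bonds. In particular, $\cP(K)\le\cP(X)$ if $X$ is finite.
\end{lemma}

\begin{proof}
An atom $x\in K$ with $d$ neighbors in $X\setminus K$ has $6-\deg x+d$ broken bonds. It keeps $6-\deg x$ of them and passes one to each of these $d$ neighbors.

By \eqref{onebond}, an atom $y\notin\cL$ receives at most one broken bond, say from $x$. If $\deg y=6$, then $y$ and its rotations about $x$ by $\pm\pi/3$ are three neighbors of $x$ outside $\cL$. Together with three neighbors in $\cL$ they would form a regular hexagon, which is impossible. So $\deg y\le5$.

An atom $y\in(X\cap\cL)\setminus K$ receives at most two broken bonds. If it receives any, then $\deg y\le5$, since otherwise all six neighbors would be in $\cL$. It is overloaded only if it has two neighbors in $K$ and three outside $\cL$. If these three all had degree $6$, they would form a set invariant under the rotation by $\pi/3$ about $y$, which is absurd. So one of them has degree at most $5$. By \eqref{onebond} its only neighbor in $\cL$ is $y$, so it receives nothing else, and we pass the excess to it.
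\end{proof}

\begin{theorem}[Compactness]\label{thm:compact}
Let $X_n$ be configurations with $X_n\subset\{|x|\le C\sqrt n\}$ and $F(X_n)\le C\sqrt n$. Along a subsequence there are lattices $\cL_i^n$, $i\in\Nz$, with orientations tending to some $\theta_i$, disjoint sets $G_i\subset H$ with $\sum_i\cH^1(\partial^*G_i)<\infty$ and bounded union $G$, and a signed measure $\lambda$, such that
\[
\mu_{K(X_n,\cL_i^n)}\wto\rho\chi_{G_i},\qquad \mu_{X_n}\wto\rho\chi_G,\qquad
\lambda_n:=\frac1{\sqrt n}\sum_{x\in X_n}E_{X_n}(x)\delta_{x/\sqrt n}\wto\lambda .
\]
The lattices $\cL_1^n$ may be prescribed. Some of the sets $G_i$ may be empty.
\end{theorem}

\begin{proof}
By \eqref{coercive}, $\cP(X_n)+s(X_n)\le C\sqrt n$, so the $\lambda_n$ are bounded in total variation. List $\cL_1^n$ first, then the other lattices with nonempty grains by decreasing size of the grain, and then arbitrary further lattices. Let $G_i^n$ be the union of the Voronoi cells in $\cL_i^n$ of the atoms of the $i$-th grain, scaled by $n^{-1/2}$.

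The grains are disjoint, and by Lemma \ref{lem:grain} every broken bond lies within distance $2$ of an atom of degree less than $6$. Hence $\sum_i\cH^1(\partial G_i^n)\le C$. By compactness in $BV$ we may assume that $\chi_{G_i^n}\to\chi_{G_i}$ in $L^1$ for all $i$. Since $|G_i^n|\le C/i$, the isoperimetric inequality gives
\[
\sum_{i>k}|G_i^n|\le Ck^{-1/2}\sum_i|G_i^n|^{1/2}\le Ck^{-1/2}.
\]
Every atom of degree $6$ belongs to a grain, and there are only $O(\sqrt n)$ other atoms. Therefore $\mu_{X_n}\wto\rho\sum_i\chi_{G_i}$. The cells of atoms of degree $6$ are also Voronoi cells of $X_n$. They do not overlap, so the $G_i$ are disjoint up to null sets.
\end{proof}

We identify $\partial S$ with $\Rz$ and write $T_i:=\partial^*G_i\cap\partial S$ and $T:=\partial^*G\cap\partial S$. The sets $G_i$ and $\Rz^2\setminus G$ form a Caccioppoli partition. By \cite[Theorem 4.17]{AFP}, $\cH^1$-almost every point of one of their reduced boundaries belongs to exactly two of them, with opposite normals. In particular, $T$ is the disjoint union of the $T_i$ up to null sets.

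\section{Lower bound}\label{sec:lower}

Let $Z$ be a film with lattice $\cL$, orientation $\theta'$, and height $h$. A horizontal segment of length $|I|$ is crossed transversally by $2\tau(\theta')|I|+O(1)$ lattice lines. Hence the \emph{truncation} $X:=Z\cap(I\times[0,h+3])$ satisfies
\begin{equation}\label{trunc}
F(X)=F(Z,I)+\tau(\theta')|I|+O(h).
\end{equation}
Let $K\subset X\cap\cL$ contain all atoms with $h+1<x_2\le h+2$, except possibly those within distance $1$ of the lateral sides. Then $K$ meets all but $O(1)$ of the lattice lines crossing $I\times\{h+1\}$, so
\begin{equation}\label{lines}
\cP(K)\ge\#\{\text{nonhorizontal maximal segments of }K\}\ge2\tau(\theta')|I|-O(1).
\end{equation}

\begin{lemma}\label{lem:sigma}
For every $\theta$ we have $(1-2\gamma/\gamma_c)\tau(\theta)\le\sigma(\theta)\le\tau(\theta)$.
\end{lemma}

\begin{proof}
If $\cL$ has orientation $\theta$, the film $Z=\cL\cap\{x_2>e_{FS}\}$ has $F(Z,I)=\tau(\theta)|I|+O(1)$. This gives the upper bound. For the truncation $X$ of any film, \eqref{coercive} and Lemma \ref{lem:grain} give $F(X)\ge(1-\gamma/\gamma_c)\cP(K(X,\cL))$. The lower bound now follows from \eqref{trunc} and \eqref{lines}.
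\end{proof}

In the rest of this section we are in the situation of Theorem \ref{thm:compact}. The negative part of $\lambda_n$ is carried by contact atoms, and has mass at most $C(\varepsilon+n^{-1/2})$ over any interval of length $\varepsilon$. Testing with cutoff functions of shrinking neighborhoods of $I\times\{0\}$, we obtain, for every compact interval $I$,
\begin{equation}\label{usc}
\limsup_n\lambda_n\big(I\times[0,h_n/\sqrt n]\big)\le\lambda(I\times\{0\})\qquad\text{if } h_n\to\infty,\ h_n=o(\sqrt n).
\end{equation}

\begin{lemma}\label{lem:glue}
For every $i$ and every compact interval $J$ there are films $Z_n$ with lattices $\cL_i^n$ and heights $o(\sqrt n)$ such that, for all compact intervals $I\subset J$,
\[
\limsup_nn^{-1/2}F(Z_n,\sqrt nI)\le\lambda(I\times\{0\})+C|J\setminus T_i| ,
\]
where $C$ depends only on the parameters of the model.
\end{lemma}

\begin{proof}
Call the points of $X_n\triangle\cL_i^n$ \emph{bad}, and let $R_\delta:=J\times[0,\delta]$. For fixed $\delta$ there are at most $(2\rho|R_\delta\setminus G_i|+o(1))n$ bad points in $\sqrt nR_\delta$. Since $\chi_{T_i}$ is the trace of $\chi_{G_i}$, we have $|R_\delta\setminus G_i|/\delta\to|J\setminus T_i|$ as $\delta\to0$. Let $\delta=\delta_n\to0$ slowly and average over heights in $[\delta_n\sqrt n/3,2\delta_n\sqrt n/3]$. We find $h_n\to\infty$ with $h_n=o(\sqrt n)$ such that $\sqrt nJ\times[h_n-1,h_n+1]$ contains at most $(C|J\setminus T_i|+o(1))\sqrt n$ bad points.

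Let $Z_n$ coincide with $X_n$ in $\{x_2\le h_n-1\}$, with $X_n\cap\cL_i^n$ in $\{h_n-1<x_2\le h_n\}$, and with $\cL_i^n$ in $\{x_2>h_n\}$. This is a film. Consider an atom of $X_n$ or $Z_n$ at distance more than $1$ from all bad points with $|x_2-h_n|\le1$. If its height is at most $h_n$, it belongs to both configurations and has the same local energy in both. If it is a higher atom of $Z_n$, its local energy in $Z_n$ is zero. The assertion follows from \eqref{usc}.
\end{proof}

\begin{theorem}\label{thm:lower}
As measures,
\begin{equation}\label{measure}
\lambda|_H\ge\Gamma_{\theta_i}(\nu_{G_i})\,\cH^1|_{\partial^*G_i\cap H}\quad\text{for each }i,\qquad
\lambda|_{\partial S}\ge\sum_i\sigma(\theta_i)\,\cH^1|_{T_i}.
\end{equation}
Consequently $\lim_nn^{-1/2}F(X_n)=\lambda(\Rz^2)\ge\cF$, where
\begin{equation}\label{polyenergy}
\cF:=\int_{H\cap\bigcup_i\partial^*G_i}\ \max_{i:\,x\in\partial^*G_i}\Gamma_{\theta_i}(\nu_{G_i}(x))\,d\cH^1(x)+\sum_i\sigma(\theta_i)|T_i| .
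\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $v^n\to v$ be unit lattice vectors of $\cL_i^n$, and let $\psi\in C^1_c(\Rz^2)$. Telescoping along the maximal segments of the $i$-th grain gives
\begin{equation}\label{telescope}
\frac1{2\sqrt n}\bigg(\sum_{(x,-v^n)\text{ broken}}\psi\Big(\frac x{\sqrt n}\Big)-\sum_{(x,v^n)\text{ broken}}\psi\Big(\frac x{\sqrt n}\Big)\bigg)\longrightarrow-\frac1{\sqrt3}\int_{G_i}\partial_v\psi\,dx .
\end{equation}
Apply this in the three lattice directions, with test functions $\psi_j$ such that $|\psi_j|\le\psi\in C_c(H)$. By Lemma \ref{lem:grain},
\[
-\frac1{\sqrt3}\sum_{j=1}^3\int_{G_i}\partial_{v_j}\psi_j\,dx\le\int\psi\,d\lambda .
\]
The supremum over the $\psi_j$ gives the first inequality in \eqref{measure}.

\textbf{Step 2.} Lemma \ref{lem:glue} with $J=I$ and the definition \eqref{cell} give
\begin{equation}\label{wet}
\sigma(\theta_i)|I|\le\lambda(I\times\{0\})+C|I\setminus T_i|
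\end{equation}
for every nondegenerate compact interval $I$. By the averaging used in that lemma, we can also choose $h_n$ so that $\sqrt nI\times[h_n-1,h_n+1]$ contains at most $(C|I\cap T|+o(1))\sqrt n$ atoms. The number of bonds leaving $X_n\cap(\sqrt nI\times[0,h_n])$ then satisfies a bound of the same form. This configuration has $F\ge0$ by \eqref{coercive}, so \eqref{usc} yields
\begin{equation}\label{dry}
0\le\lambda(I\times\{0\})+C|I\cap T| .
\end{equation}
Both \eqref{wet} and \eqref{dry} are inequalities between measures, and so they extend to Borel sets $I$. We apply \eqref{wet} to subsets of $T_i$ and \eqref{dry} to subsets of $\Rz\setminus T$.
\end{proof}

\section{Upper bound}\label{sec:upper}

Formula \eqref{cell} provides good films only along some sequence of lengths. A short piece of such a film may be higher than it is long, so it cannot be used directly. We first show that good films exist at every scale.

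\begin{lemma}\label{lem:thin}
Suppose that $\theta$ is optimal or that $\gamma\le\gamma_c/2$, and let $M>0$. Every sequence $n\to\infty$ has a subsequence along which there are films $Z_n$, with heights $o(\sqrt n)$ and orientations tending to $\theta$, such that
\[
\limsup_nn^{-1/2}F(Z_n,\sqrt nI)\le\sigma(\theta)|I|\quad\text{for all compact intervals }I\subset J:=[-M,M].
\]
\end{lemma}

\begin{proof}
If $\sigma(\theta)=\tau(\theta)$, take the film used for the upper bound in Lemma \ref{lem:sigma}. So assume $\sigma(\theta)<\tau(\theta)$.

\textbf{Step 1.} We claim that
\begin{equation}\label{gap}
\sigma(\theta)-\tau(\theta)<m:=\min\{0,\min\sigma\}.
\end{equation}
If $\gamma\le\gamma_c/2$, then $m=0$ by Lemma \ref{lem:sigma}. If $\theta$ is optimal, it suffices to exclude that $\sigma(\theta)\ge\sigma(\theta')+1$ for some $\theta'$. In that case the strip $\{-\sigma(\theta)\le x_2\le-\sigma(\theta')\}$ has width at least $1$ and lies in $\{|x_2|\le2/\sqrt3\}$. It thus meets the unit disc in an area larger than $1$. Both hexagons contain the unit disc and exceed its area by $2\sqrt3-\pi<1$. Hence $A(\theta)>A(\theta')$, a contradiction.

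\textbf{Step 2.} From a sequence realizing \eqref{cell}, choose for each $n$ a film $Z$ with lattice $\cL$ and an interval $I'$ with $|I'|/\sqrt n\to\infty$. Give a broken bond $(x,v)$ of $K(Z,\cL)$ the sign $+1$, $0$, or $-1$ according as $v$ points downwards, horizontally, or upwards. With the assignment of Lemma \ref{lem:grain}, put
\[
\widetilde E(x):=E_Z(x)-\tfrac12\,(\text{sum of the signs of the broken bonds assigned to }x).
\]
Then $\widetilde E$ is bounded, and nonnegative off $\Sigma$. The signs cancel on each finite maximal segment. Truncating as in \eqref{trunc}, we see that their sum over $I'\times\Rz$ is $(2\tau(\theta)+o(1))|I'|$. Hence the sum of $\widetilde E$ over $I'\times\Rz$ is $(\sigma(\theta)-\tau(\theta)+o(1))|I'|$.

Split $I'$ into intervals of length $2M\sqrt n$ and a shorter remainder, which contributes at least $-C\sqrt n$. One of these intervals, say $J_n$, satisfies
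\begin{equation}\label{window}
\sum_{x\in X_n}\widetilde E(x)\le\big(\sigma(\theta)-\tau(\theta)+o(1)\big)\,2M\sqrt n,\qquad X_n:=Z\cap(J_n\times[0,\sqrt n]).
\end{equation}
After translations by multiples of $e_S\tone$ we may assume that $J_n/\sqrt n\to J$. By the cancellation of signs, $F(X_n)$ differs from the sum in \eqref{window} by $O(\sqrt n)$. So Theorem \ref{thm:compact} applies to $X_n$, with $\cL_1^n=\cL$.

\textbf{Step 3.} Pass to a subsequence along which $n^{-1/2}\sum_{x\in X_n}\widetilde E(x)\delta_{x/\sqrt n}\wto\widetilde\lambda$ and the sum of the upward unit vectors of $\cL$ converges to a vector $\sqrt3\,\xi$. Then $\xi\cdot\tthree=\tau(\theta)$. By \eqref{telescope}, $\lambda-\widetilde\lambda$ equals $\xi\cdot D\chi_{G_1}$, up to a measure bounded by $C\cH^1$ on the lateral and top sides of $J\times[0,1]$. These sides meet $\partial S$ in a null set. Thus \eqref{measure} gives
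\[
\widetilde\lambda|_{\partial S}=\lambda|_{\partial S}-\tau(\theta)\cH^1|_{T_1}\ge(\sigma(\theta)-\tau(\theta))\,\cH^1|_{T_1}+m\,\cH^1|_{J\setminus T_1}.
\]
On the other hand, $\widetilde\lambda\ge0$ in $H$, and $\widetilde\lambda(\Rz^2)\le(\sigma(\theta)-\tau(\theta))|J|$ by \eqref{window}. In view of \eqref{gap}, this forces $|J\setminus T_1|=0$ and $\lambda|_{\partial S}=\sigma(\theta)\cH^1|_J$. Lemma \ref{lem:glue} now provides the films.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}, Assertion 2]
We prove the inequality $\limsup_nn^{-1/2}F(X_n)\le\cE_\theta(D)$; the reverse one is Assertion 1. The convergence $X_n\to(D,\theta)$ can be expressed by the vanishing of a distance. It therefore suffices to construct a recovery sequence along a subsequence of any given subsequence.

Let first $D'\subset H$ be a bounded polygonal set with $|D'|<1/\rho$. Take $Z_n$ from Lemma \ref{lem:thin} with $M$ large, and put $X_n':=Z_n\cap\sqrt nD'$. Then $\mu_{X_n'}\wto\rho\chi_{D'}$, and all but $o(n)$ atoms lie on the lattice of $Z_n$. The number of bonds of $Z_n$ leaving $X_n'$ is
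\[
2\sqrt n\int_{\partial D'\cap H}\Gamma_\theta(\nu_{D'})\,d\cH^1+o(\sqrt n).
\]
Let $T^\varepsilon\subset\Rz$ be the closed $\varepsilon$-neighborhood of $\partial D'\cap\partial S$, a finite union of intervals. For large $n$, all atoms of $X_n'$ with $E_{Z_n}\ne0$ lie over $\sqrt nT^\varepsilon$. Moreover, all but $O(\varepsilon\sqrt n)$ contact atoms of $Z_n$ over $\sqrt nT^\varepsilon$ belong to $X_n'$. Therefore
\[
\limsup_nn^{-1/2}\sum_{x\in X_n'}E_{Z_n}(x)\le\sigma(\theta)|T^\varepsilon|+C\varepsilon .
\]
Letting $\varepsilon\to0$, we obtain $\limsup_nn^{-1/2}F(X_n')\le\cE_\theta(D')$. We complete $X_n'$ to $n$ atoms by a distant lattice cluster, at a cost of at most $C(n-\#X_n')^{1/2}$.

Finally, $D$ is an $L^1$-limit of such sets $D'$ with convergence of the perimeters in $H$; see \cite[Section 6]{PV1}. By Reshetnyak's continuity theorem and the continuity of traces \cite[Theorems 2.39 and 3.88]{AFP}, we have $\cE_\theta(D')\to\cE_\theta(D)$. A diagonal argument concludes the proof.
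\end{proof}

\section{Proof of the main theorems in the dewetting regime}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:gamma}, Assertion 1]
We may assume that $n^{-1/2}F(X_n)$ has a finite limit. Given $M$, averaging provides $R_n\in[M,2M]$ such that at most $C\sqrt n/M$ bonds leave $X_n':=X_n\cap\{|x|<R_n\sqrt n\}$. As $F(X_n\setminus X_n')\ge0$, we have $F(X_n)\ge F(X_n')-C\sqrt n/M$.

Let $R_n\to R$ along a subsequence, and apply Theorem \ref{thm:compact} to $X_n'$ with $\cL_1^n=\cL_n$. All but $o(n)$ atoms have six neighbors in $\cL_n$, so $G=G_1=D\cap\{|x|<R\}$. Theorem \ref{thm:lower} gives $\lim_nn^{-1/2}F(X_n)\ge\cE_\theta(G_1)-C/M$. Now let $M\to\infty$.
\end{proof}

\subsection{A Winterbottom inequality for polycrystals}
For $0<\alpha<2\sqrt3$, consider the horizontal chord of $W_\theta$ that has area $\alpha$ above it. Denote its left and right endpoints by $p_\theta^-(\alpha)$ and $p_\theta^+(\alpha)$, and extend these functions continuously to $[0,2\sqrt3]$.

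\begin{lemma}\label{lem:hex}
For all $\theta,\theta'$ there is $c>0$ such that, for all $\alpha$ and all unit vectors $\nu$,
\[
\big(p^\pm_\theta(\alpha)-p^\pm_{\theta'}(\alpha)\big)\cdot\nu\le\max\{\Gamma_\theta(\nu),\Gamma_{\theta'}(\nu)\}-c .
\]
\end{lemma}

\begin{proof}
By reflections it suffices to consider $p:=p_\theta^+(\alpha)$ and $p':=p_{\theta'}^+(\alpha)$ with $\alpha\le\sqrt3$. By compactness it suffices to show that $p-p'$ is interior to $W_\theta$ or to $W_{\theta'}$. We measure polar angles clockwise from $\tthree$, so that those of $p$ and $p'$ lie in $(-\pi/6,\pi/2]$.

\textbf{Step 1.} We show that the two angles differ by less than $\pi/3$. Otherwise, up to exchanging the points, $p$ has angle $t-\pi/6$ and $p'$ has angle $t'+\pi/6$, where $0<t\le t'\le\pi/3$.

The hexagon $W_{\theta'}$ contains the equilateral triangle formed by $0$, $p'$, and the counterclockwise rotation of $p'$ by $\pi/3$. The part of this triangle above the height of $p'$ is a triangle with angle $t'$ at $p'$. Its sides at $p'$ have lengths $|p'|\ge1$ and at least $\sqrt3/2$. Hence $\alpha\ge\frac{\sqrt3}4\sin t$.

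Let $z$ be the rightmost highest vertex of $W_\theta$. Its angle is $\beta-\pi/6$ with $0<\beta\le t$. If $\beta=\pi/3$, then $p=z$ and $\alpha=0$, a contradiction. Otherwise the two sides at $z$ descend at angles $\beta$ to the right and $\pi/3-\beta$ to the left, and $p$ lies on the former. The part of $W_\theta$ above the height of $p$ is contained in a triangle with angle $2\pi/3$ at $z$ and adjacent sides
\[
d=|p-z|=\frac2{\sqrt3}\,\frac{\sin(t-\beta)}{\sin(\pi/3+t-\beta)}\le\frac43\sin(t-\beta),\qquad
\frac{d\sin\beta}{\sin(\pi/3-\beta)}\le\frac43\sin\beta .
\]
This gives the contradiction
\[
\alpha\le\frac{4\sqrt3}9\sin\beta\sin(t-\beta)\le\frac{2\sqrt3}9(1-\cos t)<\frac{\sqrt3}4\sin t .
\]

\textbf{Step 2.} By symmetry assume $|p'|\le|p|$. By Step 1, $p'=ap+bRp$ with $a>0$, $b\ge0$, and $R$ a rotation by $\pm\pi/3$. From $a^2+ab+b^2\le1$ we get $a\le1$ and $b<1$. The parallelogram with vertices $0$, $-p$, $Rp$, and $Rp-p=R^2p$ lies in $W_\theta$. Hence
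\[
p'-p=(1-a)(-p)+bRp\in\max\{1-a,b\}\,W_\theta\subset\operatorname{int}W_\theta .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:poly}
Let $G_i\subset H$ be disjoint sets with $\sum_i\cH^1(\partial^*G_i)<\infty$, whose union $G$ is bounded and has positive area. For any orientations $\theta_i$, the energy \eqref{polyenergy} satisfies
\[
\cF\ge2\sqrt{A_*|G|}.
\]
If equality holds, then only one $G_i$ has positive area, $\theta_i$ is optimal, and $G_i$ is, up to a null set, a translate of a dilate of $W_{\theta_i}^+$.
\end{proposition}

\begin{proof}
On the $i$-th grain we use a Knothe map from the \emph{whole} set $G$ to the top part of $W_{\theta_i}$ of area $A_*$. Let $f$ be the convolution of $\chi_G/|G|$ with a Gaussian, and put
\begin{gather*}
m(x_2):=\int_\Rz f(t,x_2)\,dt,\qquad u(x):=\frac1{m(x_2)}\int_{-\infty}^{x_1}f(t,x_2)\,dt,\qquad\alpha(x_2):=A_*\int_{x_2}^\infty m(t)\,dt,\\
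\zeta_i:=(1-u)\,p^-_{\theta_i}(\alpha)+u\,p^+_{\theta_i}(\alpha).
\end{gather*}
The field $\zeta_i$ is locally Lipschitz, since $0<\alpha<A_*$. If $w_i(\alpha)$ is the length of the chord, the height of the chord has derivative $-1/w_i$ in $\alpha$. Thus
\[
\operatorname{div}\zeta_i=\frac{w_if}m+\frac{A_*m}{w_i}\ge2\sqrt{A_*f}.
\]
As $A_*\le A(\theta_i)$, the values of $\zeta_i$ lie in $W^+_{\theta_i}$. Hence $\zeta_i\cdot\nu\le\Gamma_{\theta_i}(\nu)$ for all $\nu$, and $-\zeta_i\cdot\tthree\le\sigma(\theta_i)$. By Lemma \ref{lem:hex},
\[
(\zeta_i-\zeta_j)\cdot\nu\le\max\{\Gamma_{\theta_i}(\nu),\Gamma_{\theta_j}(\nu)\}-c_{ij}
\]
with $c_{ij}>0$ independent of $f$. Summing the divergence theorem over the grains gives
\[
2\sqrt{A_*}\int_G\sqrt f\,dx\le\sum_i\int_{\partial^*G_i}\zeta_i\cdot\nu_{G_i}\,d\cH^1\le\cF-\sum_{i<j}c_{ij}\,\cH^1(\partial^*G_i\cap\partial^*G_j).
\]
As the Gaussian concentrates, the left-hand side tends to $2\sqrt{A_*|G|}$. This proves the inequality.

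In the case of equality all interfaces between grains are null, so $\cF=\sum_i\cE_{\theta_i}(G_i)$. The same argument for a single grain, with $A(\theta_i)$ in place of $A_*$, gives $\cE_{\theta_i}(G_i)\ge2\sqrt{A(\theta_i)|G_i|}$. Since the square root is strictly subadditive, there is only one grain, and its orientation $\theta$ is optimal.

The shape is identified by reduction to Wulff's theorem, as in \cite{KS}. The support function $h$ of $W^+_\theta$ satisfies $h\le\Gamma_\theta$ and $h(-\tthree)=\sigma(\theta)$. So
\[
\int_{\partial^*G}h(\nu_G)\,d\cH^1\le\cE_\theta(G)=2\sqrt{|W^+_\theta||G|}.
\]
Translating $W_\theta^+$ so that the origin is an interior point does not change the integral. Wulff's inequality is the reverse bound, and by \cite{FM} equality holds only for translates of dilates of $W_\theta^+$.
\end{proof}

\subsection{Convergence of minimizers}

\begin{proof}[Proof of Theorem \ref{thm:min}]
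Theorem \ref{thm:gamma}, applied to $D_\theta$ with $\theta$ optimal, gives $F(X_n)\le(\cE_*+o(1))\sqrt n$. By \eqref{euler} and \eqref{coercive}, the number of components of $X_n$ and the sum of their diameters are $O(\sqrt n)$.

Lower each component lying above height $e_{FS}+1$ until it reaches that height. Then translate the components by multiples of $e_S\tone$ so that they stand side by side, with horizontal gaps in $(1,1+e_S]$. We obtain $X_n'\in\mathcal C_n$ with the same energy and with $X_n'\subset\{|x|\le C\sqrt n\}$. Theorem \ref{thm:compact} applies to any subsequence, with $|G|=1/\rho$. Theorem \ref{thm:lower} and Proposition \ref{prop:poly} yield
\begin{equation}\label{equalities}
\cE_*\ge\lambda(\Rz^2)\ge\cF\ge\cE_* .
\end{equation}
This proves the expansion of $\min V_n$. It also shows that $X_n'\to(G,\theta)$ along the extracted subsequence, where $\theta$ is optimal and $G$ is a translate of $D_\theta$.

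Suppose that Assertion 1 fails. Along a subsequence, the components of $X_n$ can then be divided into two groups with $(t+o(1))n$ and $(1-t+o(1))n$ atoms, where $0<t<1$. The expansion, applied to each group, gives $\cE_*\ge(\sqrt t+\sqrt{1-t})\cE_*$, which is false. So Assertion 1 holds. Therefore $X_n'$ agrees with a translate of $X_n$ up to $o(n)$ atoms, and Assertion 2 follows.

Let now $X_n$ be minimizers. Every component touches $\Sigma$, since otherwise we could move it far away and lower it onto $\Sigma$. The rearrangement thus uses only translations in $e_S\Zz\,\tone$. It remains to exclude that $G\subset\{x_2\ge3\varepsilon\}$ for some $\varepsilon>0$. In that case the largest component of $X_n'$ meets every closed horizontal strip of width $2$ between the heights $\varepsilon\sqrt n$ and $2\varepsilon\sqrt n$. A leftmost atom of such a strip has degree less than $6$. Hence $\lambda(\{\varepsilon\le x_2\le2\varepsilon\})>0$. But equality in \eqref{equalities} forces $\lambda$ to be concentrated on $\partial^*G$, a contradiction.
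\end{proof}

\subsection{The adhesivity}
Step 1 below shows that buffer layers do not pay. It is an analog of the reduction to two lattices proved for grain boundaries in \cite{FKS}.

\begin{proof}[Proof of Theorem \ref{thm:adhesion}]
\textbf{Step 1.} Let $X$ be the truncation of a film $Z$ with lattice $\cL$ and height $h$. Let $K$ be the union of the components of $X\cap\cL$ that meet $\{x_2>h\}$. We claim that $F(X)\ge F(K)$.

Let $Y\subset\{x_2\le h\}$ be a component of $X\setminus K$. Denote by $u$ the length of its upper walk and by $\ell$ the total length of its lower walks. If $Y$ has no contact atoms, regard the whole outer walk as the upper walk. An atom of $Y$ bonded to $K$ is not in $\cL$, so by \eqref{onebond} it has only one such bond. This bond extends, within $K$, to a path reaching $\{x_2>h\}$ that crosses neither $Y$ nor the rays below its contact atoms. The atom therefore lies on the upper walk, and there are at most $u+1$ bonds between $Y$ and $K$.

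Suppose that $Y$ has $L+1$ contact atoms, $j$ of them in hollow sites. Between two consecutive occupied hollow sites, either some lower walk has length at least $2$, or there are at least $\kappa$ lower walks. Thus $j-1\le(\ell-L)+L/\kappa$, and
\[
s(Y)=L+1+j\le(1+1/\kappa)\ell+2 .
\]
Hence $\gamma s(Y)\le\ell+2$, which is trivially true also without contact atoms. By \eqref{euler}, $F(Y)\ge u+1$. Summing over $Y$ proves the claim. If $\theta'$ is the orientation of $\cL$, then \eqref{trunc} and \eqref{lines} give
\begin{equation}\label{reduced}
F(Z,I)\ge F(K)-\tau(\theta')|I|-O(h)\ge\tau(\theta')|I|-\gamma s(K)-O(h).
\end{equation}

\textbf{Step 2.} Let $\sigma(\theta)<\tau(\theta)$, and take films $Z_k$ with lattices $\cL_k$ and intervals $I_k$ realizing \eqref{cell}. By \eqref{reduced}, the set $\cL_k\cap\Sigma$ has at least $\varepsilon|I_k|$ points over $I_k$, for some $\varepsilon>0$ and all large $k$. In what follows, ``bounded'' means bounded independently of $k$.

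At least half of the pairs of consecutive points are at bounded distance. By the pigeonhole principle there are a bounded lattice vector $v\ne0$ and a bounded integer $j$ such that at least $\varepsilon'|I_k|$ of the points $x$ satisfy
\[
|x-ie_S\tone|=e_{FS}=|x+v-(i+j)e_S\tone|\quad\text{for some }i=i(x)\in\Zz,
\]
with $\varepsilon'>0$ independent of $k$. If $v=je_S\tone$, then $|j|e_S\tone$ is a period of $\cL_k$. Otherwise $x-ie_S\tone$ lies on two distinct circles, so it takes at most two values. Then two points at bounded distance give the same value.

In both cases $\cL_k$ has a period $me_S\tone$ with $m\in\Nz$ bounded. Only finitely many orientations admit such a period. Hence $\cL_k$ has orientation $\theta$ for large $k$, and $\theta$ is commensurate.

Conversely, let $\cL$ have orientation $\theta$ and period $me_S\tone$. Lower $\cL\cap\{x_2>e_{FS}\}$ until it touches $\Sigma$. This creates a substrate bond in every period, so $\sigma(\theta)\le\tau(\theta)-\gamma/(me_S)$. Assertion 1 follows, because $A(\theta)<2\sqrt3$ exactly when $\sigma(\theta)<\tau(\theta)$.

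\textbf{Step 3.} Let $e_S=q/p$ and $\gamma\le1/2$. All points of $\Zz+\frac1{2p}$ are at distance at least $\frac1{2p}$ from $e_S\Zz$. The row $(\Zz+\frac1{2p})\times\{g(\frac1{2p})\}$ is therefore a configuration. Its substrate bonds correspond to the integer pairs $(i,j)$ with $ip-jq\in\{0,-1\}$, so there are two for every $q$ atoms. By \eqref{cone} we can stack lattice rows on it. Hence $\sigma(0)\le1-2\gamma/q$; this bound holds for all $\gamma$.

By Step 2, films realizing $\sigma(0)$ eventually have orientation $0$. In a horizontal row, the substrate bonds are given by $x_1\in e_S\Zz\pm d$ for a fixed $d$, and each sign determines $x_1$ modulo $q$. So a maximal horizontal segment of $K$ with $m$ atoms has $s\le2\lceil m/q\rceil$. Its contribution $1-\gamma s$ to $F(K)$ is at least $-2\gamma m/q$, and is nonnegative if $m\le q$.

If $m>q$, the whole lattice row lies on or above $\Sigma$ by periodicity, and by \eqref{cone} no higher row meets $\Sigma$. All negative contributions thus come from a single row. With \eqref{lines} we obtain $F(K)\ge(2-2\gamma/q)|I|-O(1)$. Now \eqref{reduced} gives $\sigma(0)\ge1-2\gamma/q$.
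\end{proof}

\section{Crystallization}\label{sec:cryst}

We use two classical results on sets of $n$ points in the plane with mutual distances at least $1$. By \cite{Har}, such a set has at most $\lfloor3n-\sqrt{12n-3}\rfloor$ bonds. By \cite{HR}, if $n\ge3$ and the bound is attained, the set consists of the points of a lattice on and inside a simple closed polygon of bonds.

On the cone $0\le2L\le P$ define, on three sectors,
\[
Q(P,L):=\begin{cases}
P^2/6&\text{if }6L\le P,\\
(P+L)^2/7-L^2&\text{if }5L/2\le P\le6L,\\
L^2-(3L-P)^2&\text{if }2L\le P\le5L/2 .
\end{cases}
\]
For integers in the cone put
\begin{equation}\label{N}
N^*(P,L):=1+\tfrac12\big(P+Q(P,L)\big),\qquad N(P,L):=\lfloor N^*(P,L)\rfloor,
\end{equation}
and let $N(P,L):=-\infty$ if $P<2L$. Harborth's bound says that $\#X\le N(\cP(X)-3,0)$.

\begin{lemma}\label{lem:N}
The function $N$ is nondecreasing in $P$ and nonincreasing in $L$. Moreover:
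\begin{itemize}
\item[(a)] $N(P_1+P_2,L_1+L_2)\ge N(P_1,L_1)+N(P_2,L_2)-1$;
\item[(b)] $N(P,L)=N(P,0)$ if $P\ge2L$ and $6L-P\le5$;
\item[(c)] $N(P,L)\ge N(P-5,L-2)+P-L+1$ if $L\ge2$ and $6L-P\ge2$;
\item[(d)] $N(P_1+P_2-1,L)\ge N(P_1,L)+N(P_2,0)-1$ if $P_1\ge4$ and $P_2\ge2$;
\item[(e)] if $L<n\le N(P,L)$, then a lattice of orientation $0$ has a subset with $n$ points, at least $L+1$ of them in its lowest row, and with $\cP\le P+3$.
\end{itemize}
\end{lemma}

\begin{proof}
Direct computation shows that $Q$ is $C^1$, with $\partial_PQ\ge P/3$ and $\partial_LQ\le0$. The function $\sqrt Q$ is $1$-homogeneous and concave on each sector, hence on the cone. So $\sqrt Q$ and $Q$ are superadditive. This gives the monotonicity and (a).

On the first two sectors $N^*$ equals, respectively,
\[
\frac{(P+3)^2+3}{12}\qquad\text{and}\qquad1+\frac{(P+L)(P+L+7)}{14}-\frac{L(L+1)}2,
\]
and on the third it is an integer. By inspection of squares modulo $12$ and $7$, its fractional part is at most $7/12$. So adding a number in $[0,5/12)$ to $N^*$ does not change $N$.

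The first expression exceeds the second by $(6L-P)^2/84$, which is less than $5/12$ if $|6L-P|\le5$. This proves (b), apart from the case $(P,L)=(2,1)$, where both sides equal $2$.

The second and third formulas for $Q$ both satisfy $Q(P,L)-Q(P-5,L-2)=2P-2L-3$. The shift to $(P-5,L-2)$ preserves $2P-5L$ and lowers $6L-P$ by $7$. So (c) holds with equality if the shifted point stays in the same sector, and trivially if it leaves the cone. Otherwise it passes from the second sector to the first, and the error in $N^*$ is at most $25/84$. This proves (c).

For (d) we may assume $P_1\ge2L$. From $\partial_PQ\ge P/3$ we get
\[
N^*(P_1+P_2-1,L)-N^*(P_1,L)-N^*(P_2,0)+1\ge\frac{2(P_1-1)(P_2-1)-1}{12}-\frac12\ge-\frac1{12},
\]
which suffices.

For (e), deleting the leftmost point of the top row does not increase $\cP$. So we may take $n=N(P,L)$. The case $P\le1$ is trivial. For $P\ge2$ we may assume $L\ge\lceil P/6\rceil$, by (b). Take a lattice triangle of side $L+w$ with horizontal base. Cut off triangles of sides $\lfloor w/2\rfloor$ and $\lceil w/2\rceil$ at the base corners, and of side $3L+2w-P$ at the top. If all resulting side lengths are nonnegative, we get a possibly degenerate hexagon with base $L$ and perimeter $P$. It has $\cP=P+3$, and by Pick's formula it has $1+(P+Q_w)/2$ points, where
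\[
Q_w=(L+w)^2-\lceil w^2/2\rceil-(3L+2w-P)^2 .
\]
In the third sector take $w=0$, so that $Q_w=Q$. In the second take the integer $w=(4P-10L)/7+\delta$ with $|\delta|\le3/7$, and let $t:=(P+L)/7\ge3/7$. The top side has length $t+2\delta$, and its two adjacent sides have lengths at least $t-\frac32\delta-\frac12$. These lengths are integers larger than $-1$, hence nonnegative. Moreover $Q\ge Q_w\ge Q-\frac72\delta^2-\frac12>Q-2$. The hexagon therefore has $N(P,L)$ points.
\end{proof}

To a nonempty finite configuration $X$ we associate
\[
n:=\#X,\qquad P:=\cP(X)-3,\qquad L:=\max\{\#(X\cap\Sigma)-1,0\}.
\]
By Lemma \ref{lem:layer} and \eqref{chain}, $P\ge2L$. We call $X$ \emph{tight} if it has contact atoms, all of them in hollow sites, and if $n>N(P-1,L)$ and $n>N(P,L+1)$. The next proposition holds for every $e_S$.

\begin{proposition}\label{prop:N}
Every nonempty finite configuration satisfies $n\le N(P,L)$. Every tight configuration is connected and lies on a lattice of orientation $0$.
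\end{proposition}

\begin{proof}
\textbf{Step 1.} We prove the inequality by induction on $n$. If $6L-P\le5$, it follows from Harborth's bound and (b). Otherwise $L\ge2$. For any configuration with $L\ge2$, one of the following cases occurs.

\emph{Case 1: $X$ is disconnected.} Split it into two nonempty parts with no bonds between them. Then $P=P_1+P_2+3$ and $L\le L_1+L_2+1$. Using (a) twice, together with $N(2,1)=2$, we get $n\le N(P_1,L_1)+N(P_2,L_2)\le N(P-1,L)$.

\emph{Case 2: $X$ is connected and $U$ visits an atom $z$ twice.} A loop through $z$ in the upper region then encloses a nonempty part of $X\setminus\{z\}$. This part has no contact atoms, since the loop avoids their rays. So $X=X_1\cup X_2$, where $X_1\cap X_2=\{z\}$, every bond lies in one of the two parts, and $X_1$ contains all contact atoms. We have $P=P_1+P_2$, $P_1\ge2L\ge4$, and $P_2\ge2$. By (d), $n=n_1+n_2-1\le N(P-1,L)$.

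\emph{Case 3: $U$ is a simple path through some $y_i$ with $0<i<L$.} Then $X$ splits at $y_i$ into a left and a right part, with $n=n_1+n_2-1$, $P=P_1+P_2$, and $L=L_1+L_2$. By (a), $n\le N(P,L)$.

\emph{Case 4: $U$ is a simple path whose only contact atoms are $y_0$ and $y_L$.} Let $u$ be its length. By \eqref{euler}, $u\le P-L$. The path $U$ and the rays below its endpoints bound a region containing all bonds. The $u+1$ interior angles of this region sum to $u\pi$. The angle at an atom $x$ is at least $(\deg x-1)\pi/3$. By \eqref{cone}, at each endpoint it exceeds this value by more than $\pi/3$. By integrality,
\begin{equation}\label{angles}
\sum_{x\in U}(\deg x-1)\le3u-3 .
\end{equation}
Deleting the $u+1$ atoms of $U$ destroys at most $\sum_{x\in U}\deg x-u\le3u-2$ bonds. The remaining configuration $X'$ thus has $P'\le P-5$ and $L'=L-2$. Hence
\[
n=n'+u+1\le N(P-5,L-2)+P-L+1,
\]
and (c) completes the induction.

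\textbf{Step 2.} Let $X$ be tight. All its atoms lie on or above the horizontal line through the hollow sites. We have $P\le6L$. Indeed, $P=1$ is excluded by Harborth's bound. So $P>6L$ would imply $P\ge2L+2$, and (b) would give $n\le N(P,0)=N(P,L+1)$.

If $L=0$, then $n=1$. Let $L=1$. For $P=2,\dots,6$ we have $N(P,1)=2,3,4,5,7$, while $N(5,2)=5$ and $N(6,2)=6$. Hence $(P,n)$ is $(2,2)$, $(3,3)$, $(4,4)$, or $(6,7)$. In each case Harborth's bound is attained, so $X$ is a bond, a triangle, a rhombus, or a centered hexagon. Its two contact atoms lie on a supporting line, so they form a horizontal bond. This proves the assertion for $L\le1$.

For $L\ge2$ we use induction on $n$. Cases 1 and 2 contradict tightness. In Case 3 both parts are tight by (a), and we are done. Consider Case 4. If $u=P-L$, then by \eqref{euler} all bounded faces are triangles and all lower walks are single bonds. So $X$ is a triangulated simple polygon with a horizontal bond, and we are done.

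If $u<P-L$, then $n\le n'+P-L$. Tightness and (c) at $(P,L+1)$ give $n'>N(P-5,L-1)$. This excludes $P=6L$, for which the right-hand side is $N(P-5,0)\ge n'$. So (c) also applies at $(P-1,L)$, and gives $n'>N(P-6,L-2)$. Consequently $P'=P-5$ and $X'$ is tight. By induction, the bonds of $X'$ have directions in $\frac\pi3\Zz$.

Since $P'=P-5$, equality holds in \eqref{angles}. The excess angle at each endpoint of $U$ is now at least $\pi/2$, so all the angle bounds are equalities. Thus $y_0$ has a horizontal bond, and consecutive bonds at each atom of $U$ form angles $\pi/3$. Following $U$, we see that all deleted bonds have directions in $\frac\pi3\Zz$ as well. As $X$ is connected, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cryst}]
Since $1/e_S\in\Nz$, the sets in Lemma \ref{lem:N}(e) can be placed with their whole lowest row in hollow sites. Hence
\begin{equation}\label{compare}
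\min_{\mathcal C_n}F\le P'+3-2\gamma(L'+1)\qquad\text{whenever }L'<n\le N(P',L').
\end{equation}
Let $X$ be a minimizer. It has contact atoms, since otherwise it could be lowered. Moreover, $F(X)=P+3-\gamma s(X)$ with $s(X)\le2(L+1)$. By Proposition \ref{prop:N} we may use $(P,L)$ in \eqref{compare}. This proves the formula for the minimum and shows that all contact atoms are in hollow sites.

The pair $(P-1,L)$ would give a smaller value in \eqref{compare}, so $n>N(P-1,L)$. If $n>L+1$, we get $n>N(P,L+1)$ in the same way. If $n=L+1=N(2L,L)$, the previous inequality forces $P=2L$, and then $N(P,L+1)=-\infty$. Thus $X$ is tight, and Proposition \ref{prop:N} gives crystallization.

Finally let $\gamma<1=\gamma_c$. By Theorem \ref{thm:min}, the orientation $0$ of the minimizers is optimal. A lattice half-plane resting in hollow sites gives $\sigma(0)\le1-2\gamma$, and Lemma \ref{lem:sigma} gives the reverse inequality.
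\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AFS} Y. Au Yeung, G. Friesecke, B. Schmidt, Minimizing atomic configurations of short range pair potentials in two dimensions: crystallization in the Wulff shape, \emph{Calc. Var. Partial Differential Equations} 44 (2012), 81--100.

\bibitem{DF} L. De Luca, G. Friesecke, Crystallization in two dimensions and a discrete Gauss--Bonnet theorem, \emph{J. Nonlinear Sci.} 28 (2018), 69--90.

\bibitem{DNP} L. De Luca, M. Novaga, M. Ponsiglione, $\Gamma$-convergence of the Heitmann--Radin sticky disc energy to the crystalline perimeter, \emph{J. Nonlinear Sci.} 29 (2019), 1273--1299.

\bibitem{FMP} A. Figalli, F. Maggi, A. Pratelli, A mass transportation approach to quantitative isoperimetric inequalities, \emph{Invent. Math.} 182 (2010), 167--211.

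\bibitem{FM} I. Fonseca, S. M\"uller, A uniqueness proof for the Wulff theorem, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 119 (1991), 125--136.

\bibitem{FKS} M. Friedrich, L. Kreutz, B. Schmidt, Emergence of rigid polycrystals from atomistic systems with Heitmann--Radin sticky disk energy, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 627--698.

\bibitem{FKSt} M. Friedrich, L. Kreutz, U. Stefanelli, Crystallization in the Winterbottom shape and sharp fluctuation laws, arXiv:2509.05642.

\bibitem{FS} M. Friedrich, U. Stefanelli, Crystallization in a one-dimensional periodic landscape, \emph{J. Stat. Phys.} 179 (2020), 485--501.

\bibitem{Har} H. Harborth, L\"osung zu Problem 664A, \emph{Elem. Math.} 29 (1974), 14--15.

\bibitem{HR} R. C. Heitmann, C. Radin, The ground state for sticky disks, \emph{J. Stat. Phys.} 22 (1980), 281--287.

\bibitem{Kn} H. Knothe, Contributions to the theory of convex bodies, \emph{Michigan Math. J.} 4 (1957), 39--52.

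\bibitem{KS} L. Kreutz, B. Schmidt, A note on the Winterbottom shape, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 156 (2026), 2035--2048.

\bibitem{KZ} L. Kreutz, T. Ziereis, Emergence of rigid polycrystals from atomistic systems with general interactions, arXiv:2604.19239.

\bibitem{LM} G. Lawlor, F. Morgan, Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms, \emph{Pacific J. Math.} 166 (1994), 55--83.

\bibitem{PV1} P. Piovano, I. Vel\v{c}i\'c, Microscopical justification of solid-state wetting and dewetting, \emph{J. Nonlinear Sci.} 32 (2022), article 32; arXiv:2010.08787.

\bibitem{PV2} P. Piovano, I. Vel\v{c}i\'c, Microscopical justification of the Winterbottom problem for well-separated lattices, arXiv:2111.13604.

\bibitem{W} W. L. Winterbottom, Equilibrium shape of a small particle in contact with a foreign substrate, \emph{Acta Metall.} 15 (1967), 303--310.

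\end{thebibliography}

\end{document}
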